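\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Right-angled Artin graph braid groups]
{A short proof of the classification of right-angled Artin graph braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim, Ko and Park proved that, for braid index at least $5$, the braid group
of a graph is a right-angled Artin group exactly when the graph contains
neither of two graphs $T_0$ and $S_0$. We give a short proof that takes place
in \'Swi\k{a}tkowski's cube complex. Sufficiency is read off from the squares
of the complex. For necessity, three tori exclude $T_0$ and two tori exclude
$S_0$.
\end{abstract}

\maketitle

\section{Introduction}

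Graph braid groups describe collision-free motions of robots on a network of
tracks, and their study goes back to Ghrist \cite{Gh} and Abrams \cite{Ab}.
Let $\Gamma$ be a finite connected graph with at least one edge. The
\emph{braid group} $B_n\Gamma$ of index $n$ is the fundamental group of the
space $UC_n\Gamma$ of $n$-element subsets of $\Gamma$.

A \emph{right-angled Artin group} is given by finitely many generators and by
relations saying that certain pairs of generators commute. Crisp and Wiest
\cite{CW} showed that $B_n\Gamma$ always embeds in such a group. Connolly and
Doig \cite{CoD} showed that $B_n\Gamma$ is itself such a group when $\Gamma$
is a linear tree, and Farley and Sabalka \cite{FS2} showed that no other tree
has this property for $n\ge4$.

Kim, Ko and Park \cite{KKP} settled the question for all graphs when $n\ge5$.
Let $T_0$ be the tree obtained from a tripod by attaching two new edges at
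each of its three ends. Let $S_0$ be a circle with a pendant edge at each of
two distinct points. See Figure~\ref{fig}. We say that $\Gamma$
\emph{contains} a graph if that graph embeds topologically in $\Gamma$. The
purpose of this paper is to give a short proof of their two theorems.

\begin{thma}
Suppose that $\Gamma$ contains neither $T_0$ nor $S_0$. Then $B_n\Gamma$ is a
right-angled Artin group for every $n\ge1$.
\end{thma}

\begin{thmb}
Suppose that $\Gamma$ contains $T_0$ or $S_0$, and let $n\ge5$. Then
$B_n\Gamma$ is not a right-angled Artin group.
\end{thmb}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,scale=.6]
\foreach \a in {90,210,330}{
  \draw (0,0)--(\a:1);
  \draw (\a:1)--++({\a+45}:.8);
  \draw (\a:1)--++({\a-45}:.8);
  \fill (\a:1) circle (3pt);}
\fill (0,0) circle (3pt);
\node at (0,-1.8) {$T_0$};
\draw (6,0) circle (1);
\draw (4,0)--(5,0) (7,0)--(8,0);
\fill (5,0) circle (3pt) (7,0) circle (3pt);
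\node at (6,-1.8) {$S_0$};
\end{tikzpicture}
\caption{The two excluded graphs}\label{fig}
\end{figure}

The proof of Theorem~B in \cite{KKP} computes Morse complexes of small graphs
and transfers the results along graph embeddings. Such embeddings need not be
injective on the homology of braid groups, and the argument divides into five
classes of graphs without $S_0$ and three classes with $S_0$. We build the
obstructions in $\Gamma$ itself, so only two cases remain, and no homology
group or cohomology ring of $B_n\Gamma$ has to be computed. Beyond elementary
algebraic topology we use two standard facts: \'Swi\k{a}tkowski's model for
$UC_n\Gamma$ and the cohomology ring of a right-angled Artin group
(Propositions~\ref{pro:model} and~\ref{pro:ring}).

In \S\ref{s:two} we recall the model and prove Theorem~A. Pushing particles
toward one edge is the idea behind the discrete Morse theory of Farley and
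Sabalka \cite{FS1}, which \cite{KKP} applies to Abrams' complex. In
\'Swi\k{a}tkowski's complex no rewriting of boundary words is needed. We
label the $1$-cells so that every square is already a commutator.

In \S\ref{s:three} we treat graphs that contain $T_0$ but not $S_0$. The
obstruction is the empty triangle that Farley and Sabalka \cite{FS2} found in
the cohomology of $B_4T_0$. We state it without reference to a basis, so that
three tori and a count of particles detect it for all these graphs and all
$n\ge4$. The tori are products of star classes, and the cocycles count
particles in the complement of a set of vertices. Both tools come from earlier
work: see An, Drummond-Cole and Knudsen \cite{ADK1},
\cite[Lemma~3.15]{ADK2}, and \cite{FS2} for the degree-one cocycles of trees.

In \S\ref{s:four} we treat graphs that contain $S_0$. The closest earlier work
is that of An \cite{An}, who proves that for $n\ge5$ the cohomology of
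$B_n\Gamma$ is generated in degree one exactly when $\Gamma$ does not contain
$S_0$. This implies the $S_0$ half of Theorem~B, but does not detect $T_0$.
Our obstruction, a difference of two tori on which all cup products vanish, is
of the kind used there. An handles graphs containing a theta graph separately
from cacti. We avoid that division by placing the tori at the two ends of a
single edge. An edge plays a related role in the three-particle argument of
\cite[\S3.1]{An}.

We close in \S\ref{s:five} with remarks on smaller braid indices.

\section{Cubical configuration spaces and their presentations}\label{s:two}

\subsection{Cubical configuration spaces}

If $\Gamma$ has no vertex of valency $\ge3$, it is an interval or a circle.
It then contains neither $T_0$ nor $S_0$, and $B_n\Gamma$ is trivial or
infinite cyclic. We exclude this case from now on.

We erase the vertices of valency $2$, allowing loops and multiple edges, and
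we count a vertex of valency $1$ as part of its edge. Thus \emph{vertex} will
always mean a vertex of valency $\ge3$, and the \emph{edges} are the
components of the complement of the vertices. A \emph{half-edge} $h$ is an end
of an edge $e(h)$ at a vertex $v(h)$. A loop has two half-edges at the same
vertex.

The cube complex $K=K_n\Gamma$ is defined as follows. Its cells are the
commutative monomials of degree $n$ in the edges, vertices and half-edges such
that, for each vertex $v$, at most one factor is $v$ or a half-edge at $v$.
Edges may be repeated. Each factor stands for a particle, and a factor $h$ is
a particle moving from $e(h)$ onto $v(h)$. A cell is a cube with one
coordinate $t_h\in[0,1]$ for each half-edge $h$ among its factors. The face
$t_h=0$ is obtained by replacing $h$ with $e(h)$, and the face $t_h=1$ by
replacing $h$ with $v(h)$.

\begin{pro}[\'Swi\k{a}tkowski \cite{Sw}]\label{pro:model}
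The complex $K_n\Gamma$ embeds in $UC_n\Gamma$ as a deformation retract and is
nonpositively curved. In particular, it is a $K(B_n\Gamma,1)$.
\end{pro}

Let $W$ be a set of vertices. Each edge, each vertex outside $W$, and each
half-edge at such a vertex lies in one component of $\Gamma-W$. We will use
the following observation several times.
\begin{itemize}
\item[$(*)$] If $v(h)\notin W$, then $h$, $e(h)$ and $v(h)$ lie in the same
component of $\Gamma-W$. So passing to a face $t_h=0$ or $t_h=1$ does not
change the number of factors in any component.
\end{itemize}

\subsection{The stem of a graph}

The \emph{stem} $\Sigma$ of $\Gamma$ consists of the vertices and of the edges
that join two distinct vertices. It is connected. The other edges are loops or
pendant edges, and we call them \emph{petals}. A petal at $v$ is an entire
component of $\Gamma-\{v\}$.

\begin{lem}\label{lem:stem}
The graph $\Gamma$ contains $S_0$ if and only if $\Sigma$ contains a circle.
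If $\Sigma$ is a tree, then $\Gamma$ contains $T_0$ if and only if $\Sigma$ is
not a path. A single vertex counts as a path.
\end{lem}

\begin{proof}
An embedded circle lies in $\Sigma$ exactly when it passes through at least
two vertices. An embedding of $S_0$ provides such a circle. Conversely, given
such a circle, short segments of unused half-edges at two of its vertices
complete it to $S_0$.

An embedding of $T_0$ sends its four branch points to vertices. The three arcs
between them cannot enter a petal, so the central point has valency $\ge3$ in
$\Sigma$. Conversely, let a vertex have three neighbours in the tree $\Sigma$.
Short segments of two further half-edges at each neighbour complete the
resulting tripod to $T_0$.
\end{proof}

\subsection{Proof of Theorem A}

By Lemma~\ref{lem:stem}, the stem is a path $v_1,\dots,v_m$. Let $e_i$ be the
edge from $v_i$ to $v_{i+1}$, and choose a petal $e_0$ at $v_1$. Let $L_i$ be
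the list of the petals at $v_i$ other than $e_0$, in any order, followed by
$e_i$ if $i<m$. Every edge other than $e_0$ occurs in exactly one list. Fix a
half-edge $\ell_i$ of $e_{i-1}$ at $v_i$, and for each $f\in L_i$ fix a
half-edge $h_f$ of $f$ at $v_i$.

Give $e_0$ height $0$, give $v_i$ height $2i-1$, and give the edges in $L_i$
height $2i$. The height of a monomial in edges and vertices is the sum of the
heights of its factors.

\medskip\noindent\textbf{Step I: Label the $1$-cells.}
A $1$-cell $hp$ with $v(h)=v_i$ is said to be \emph{at} $v_i$, and is oriented
from $e(h)p$ to $v_ip$. Its \emph{label} consists of $h$ and the number of
factors of $p$ in each component of $\Gamma-\{v_i\}$. By $(*)$, opposite sides
of a square have the same label. They are also oriented in the same direction.

Call $hp$ \emph{descending} if either $h=\ell_i$, or $h=h_f$ for some
$f\in L_i$ and no edge preceding $f$ in $L_i$ divides $p$. The heights of its
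two ends then differ by $1$. The upper end is $v_ip$ in the first case and
$fp$ in the second. An edge that precedes another in $L_i$ is a petal, and so
is a component of $\Gamma-\{v_i\}$. Therefore \emph{whether a $1$-cell is
descending depends only on its label}. This is where it matters that $\Sigma$
is a path.

\medskip\noindent\textbf{Step II: Push particles toward $e_0$.}
Let $c$ be a $0$-cell, or a $1$-cell at a vertex other than $v_i$. We define a
cell $D_ic$ having $c$ as a face. If $v_i$ divides $c$, replace that factor by
$\ell_i$. Otherwise let $f$ be the first edge in $L_i$ that divides $c$, and
replace one factor $f$ by $h_f$. If there is no such edge, $D_ic$ is
undefined. The face of $D_ic$ opposite to $c$ is obtained from $c$ by
replacing one factor with a factor of smaller height.

For a $0$-cell $x$, the descending $1$-cells with upper end $x$ are exactly
those $D_ix$ that are defined. There is at least one unless $x=e_0^n$. Choose
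one for each $x\ne e_0^n$. Following the chosen $1$-cells lowers the height
and leads to $e_0^n$, so they form a maximal tree $T$ in the $1$-skeleton of
$K$. Hence $B_n\Gamma$ has a presentation whose generators are the $1$-cells
and whose relators are the $1$-cells of $T$ and the boundaries of the squares.

\medskip\noindent\textbf{Step III: Simplify the presentation.}
We derive two further sets of relations.

\smallskip
(1) \emph{Every descending $1$-cell $c$ is trivial in $B_n\Gamma$.}
Use induction on the height of its upper end $x$. Write $c=D_jx$, and let
$D_ix$ be the $1$-cell of $T$ chosen at $x$. If $i=j$, we are done. Otherwise
$c$ and $x$ have the same factors among $v_i$ and $L_i$. So the square $D_ic$
is defined, and its two sides at the corner $x$ are $c$ and $D_ix$. The other
two sides have the same labels as these, so they are descending. Their upper
ends are lower than $x$, so they are trivial by induction. The relator of the
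square now gives $c=1$.

\smallskip
(2) \emph{Any two $1$-cells with the same label are equal in $B_n\Gamma$.}
Let $c=hp$ be at $v_j$, and suppose that $D_ic$ is defined for some $i\ne j$.
One side of this square is $D_i(v_jp)$. That side and the one opposite to it
are descending, hence trivial by (1). So $c$ equals its own opposite side
$hp'$, which has the same label, and $p'$ is lower than $p$. Repeating this,
we reach a $1$-cell $hq$ for which no $D_i$ with $i\ne j$ is defined. Every
factor of $q$ is then $e_0$ or an edge in $L_j$. These edges lie in distinct
components of $\Gamma-\{v_j\}$, so $hq$ is determined by its label. This
proves (2).

\smallskip
Add the relations (1) and (2) to the presentation and use them to eliminate
generators. One generator remains for each non-descending label, and the
relators from $T$ disappear. The boundary of a square becomes the commutator
of its two labels, which are distinct because they belong to different
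vertices. This relator is vacuous if one of the labels is descending. Thus
$B_n\Gamma$ is a right-angled Artin group.\qed

\section{Graphs containing $T_0$ but not $S_0$}\label{s:three}

From now on, homology and cohomology have coefficients in $\Z_2$. The only
property of right-angled Artin groups that we need is the following.

\begin{pro}[Charney--Davis \cite{CD}]\label{pro:ring}
Let $X$ be a $K(G,1)$ for a right-angled Artin group $G$. Then $H^*(X)$ is the
exterior algebra on $H^1(X)$ modulo the ideal generated by the elements
$a^*\wedge b^*$, where $a,b$ run over the non-commuting pairs of standard
generators and $a^*,b^*$ are the dual classes.
\end{pro}

A \emph{torus} in a space $X$ is a map $\tau:S^1\times S^1\to X$. It has a
class $[\tau]\in H_2(X)$ and two \emph{coordinate classes} $x,y\in H_1(X)$,
given by the two circle factors. By naturality of the cup product,
\begin{equation}\label{eq:cup}
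\langle\psi\cup\chi,[\tau]\rangle=\psi(x)\chi(y)+\psi(y)\chi(x)
\qquad\text{for all }\psi,\chi\in H^1(X).
\end{equation}

\begin{lem}\label{lem:triangle}
Let $X$ be a $K(G,1)$ for a right-angled Artin group $G$. Suppose that any two
of $x_1,x_2,x_3\in H_1(X)$ are the coordinate classes of a torus. If
$\varphi_1,\varphi_2,\varphi_3\in H^1(X)$ satisfy
$\varphi_i(x_j)=\delta_{ij}$, then
$\varphi_1\cup\varphi_2\cup\varphi_3\ne0$.
\end{lem}

\begin{proof}
Let $\tau_{ij}$ be a torus with coordinate classes $x_i,x_j$. Define a linear
form on $\Lambda^3H^1(X)$ by sending $\varphi\wedge\psi\wedge\chi$ to the
determinant of the values of $\varphi,\psi,\chi$ on $x_1,x_2,x_3$. By
\eqref{eq:cup}, this determinant equals
\[
\varphi(x_1)\langle\psi\cup\chi,[\tau_{23}]\rangle+
\varphi(x_2)\langle\psi\cup\chi,[\tau_{13}]\rangle+
\varphi(x_3)\langle\psi\cup\chi,[\tau_{12}]\rangle ,
\]
so it vanishes whenever $\psi\cup\chi=0$. By Proposition~\ref{pro:ring}, the
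form therefore vanishes on the kernel of $\Lambda^3H^1(X)\to H^3(X)$. Its
value on $\varphi_1\wedge\varphi_2\wedge\varphi_3$ is $1$.
\end{proof}

Our aim in this section is the following statement.

\begin{thm}\label{thm:T}
If $\Gamma$ contains $T_0$ but not $S_0$ and $n\ge4$, then $B_n\Gamma$ is not
a right-angled Artin group.
\end{thm}

The constructions in \S\ref{ss:tori} and \S\ref{ss:cocycles} apply to every
graph, and will be used again in \S\ref{s:four}.

\subsection{Tori in $K_n\Gamma$}\label{ss:tori}

Let $h_1,h_2,h_3$ be distinct half-edges at a vertex $v$, and put
$f_i=e(h_i)$. These edges need not be distinct. The \emph{exchange} $\alpha$
on $h_1,h_2,h_3$ is the loop in $K_2\Gamma$ that starts at $f_1f_2$ and runs
through the six $1$-cells
\[
h_1f_2,\quad h_3f_2,\quad h_2f_3,\quad h_1f_3,\quad h_3f_1,\quad h_2f_1 .
\]
As a cellular chain,
\begin{equation}\label{eq:star}
\alpha=h_1(f_2+f_3)+h_2(f_1+f_3)+h_3(f_1+f_2).
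\end{equation}
Multiplying by a product $p$ of $n-2$ edges gives a loop $\alpha p$ in $K$.

Let $\beta$ be an exchange at another vertex, and let $q$ be a product of
$n-4$ edges. Multiplying the cells of $\alpha$ by those of $\beta$ and by $q$
gives a torus $\alpha\beta q$ in $K$, whose cellular chain is the formal
product. Its coordinate classes are $[\alpha bq]$ and $[\beta aq]$, where $a$
and $b$ are the starting $0$-cells of $\alpha$ and $\beta$.

\begin{lem}\label{lem:slide}
Let $\alpha$ be an exchange at $v$. The class $[\alpha p]\in H_1(K)$ does not
change when a factor of $p$ is replaced by an edge in the same component of
$\Gamma-\{v\}$.
\end{lem}

\begin{proof}
It suffices to replace $e(g)$ by $e(g')$, where $g,g'$ are half-edges at a
vertex $w\ne v$. Write $p=e(g)r$. The annuli $\alpha gr$ and $\alpha g'r$ are
homotopies from $\alpha e(g)r$ and $\alpha e(g')r$ to the same loop
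$\alpha wr$.
\end{proof}

\subsection{Cocycles on $K_n\Gamma$}\label{ss:cocycles}

Let $h_1,\dots,h_k$ be half-edges at distinct vertices, let $U$ be a union of
components of $\Gamma-\{v(h_1),\dots,v(h_k)\}$, and let $s\ge0$. Denote by
$\mathcal C=\mathcal C(h_1,\dots,h_k;U,s)$ the set of cells $h_1\cdots h_kr$,
of any dimension, such that exactly $s$ factors of $r$ lie in $U$.

\begin{lem}\label{lem:cocycle}
There is a map $\theta:K\to S^k$ that sends every cell outside $\mathcal C$ to
the base point, and such that the pullback of the generator of $H^k(S^k)$ is
represented by the cochain equal to $1$ exactly on the $k$-cells in
$\mathcal C$.
\end{lem}

\begin{proof}
Write $S^k=[0,1]^k/\partial[0,1]^k$. Let $\theta=(t_{h_1},\dots,t_{h_k})$ on
each cell in $\mathcal C$, and send the other cells to the base point. By
$(*)$, a face that still has all the factors $h_1,\dots,h_k$ is in
$\mathcal C$ exactly when the original cell is. On a face that has lost some
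$h_i$, both rules give the base point. So $\theta$ is well defined and
continuous. It is cellular, and it has degree $\pm1$ on the $k$-cells in
$\mathcal C$ and degree $0$ on the other $k$-cells.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:T}}

By Lemma~\ref{lem:stem}, the stem is a tree with a vertex $w$ joined by edges
$e_1,e_2,e_3$ to distinct vertices $u_1,u_2,u_3$. Let $U_i$ be the union of
the components of $\Gamma-\{u_i\}$ that do not contain $w$. Since the stem is
a tree, the sets $U_i\cup\{u_i\}$ are the components of
$\Gamma-(e_1\cup e_2\cup e_3)$ containing the $u_i$, and are pairwise
disjoint. Every edge at $u_i$ other than $e_i$ lies in $U_i$.

Let $\alpha_i$ be an exchange at $u_i$ on the end of $e_i$ and two further
half-edges $h_i,h_i'$. Put $f_i=e(h_i')\subset U_i$. We park the spare
particles in $U_1$ by setting
\[
z=f_1^{\,n-4},\qquad x_i=[\alpha_ie_i^2z]\in H_1(K).
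\]
For $j\ne i$, all edges at $u_j$ lie in the same component of
$\Gamma-\{u_i\}$ as $e_i$. By Lemma~\ref{lem:slide}, the torus
$\alpha_i\alpha_jz$ has coordinate classes $x_i$ and $x_j$.

Put $s_1=n-3$ and $s_2=s_3=1$, so that $z$ has $s_i-1$ factors in $U_i$. Apply
Lemma~\ref{lem:cocycle} to $\mathcal C_i=\mathcal C(h_i;U_i,s_i)$ to obtain a
map $\theta_i:K\to S^1$ and a class $\varphi_i\in H^1(K)$. By \eqref{eq:star},
the terms of $\alpha_ie_i^2z$ that contain $h_i$ are $h_ie_i^3z$ and
$h_if_ie_i^2z$, and only the second is in $\mathcal C_i$. For $j\ne i$, no
term of $\alpha_je_j^2z$ contains $h_i$. Hence $\varphi_i(x_j)=\delta_{ij}$.

A cell in $\mathcal C_i$ has the factor $h_i$ at $u_i$ and $s_i$ further
factors in $U_i$. A cell in all three sets $\mathcal C_i$ would therefore have
at least
\[
(s_1+1)+(s_2+1)+(s_3+1)=n+2
\]
factors, which is impossible. So $(\theta_1,\theta_2,\theta_3)$ maps $K$ into
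the $2$-skeleton of $S^1\times S^1\times S^1$. The product
$\varphi_1\cup\varphi_2\cup\varphi_3$ is the pullback of the top class under
this map, and so it is zero. By Proposition~\ref{pro:model} and
Lemma~\ref{lem:triangle}, $B_n\Gamma$ is not a right-angled Artin group.\qed

\section{Graphs containing $S_0$}\label{s:four}

The obstruction in this section lies in degree two.

\begin{lem}\label{lem:pair}
Let $X$ be a $K(G,1)$ for a right-angled Artin group $G$. Two tori in $X$ with
the same coordinate classes have the same class in $H_2(X)$.
\end{lem}

\begin{proof}
By \eqref{eq:cup}, each product of two degree-one classes takes the same value
on both tori. These products span $H^2(X)$ by Proposition~\ref{pro:ring}.
\end{proof}

\begin{thm}\label{thm:S}
If $\Gamma$ contains $S_0$ and $n\ge5$, then $B_n\Gamma$ is not a right-angled
Artin group.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:stem}, the stem contains a circle $C$. Let $e$ be an edge of
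$C$, with ends $u\ne v$. Let $e'$ and $e''$ be the other edges of $C$ at $u$
and at $v$. They may coincide, but both differ from $e$. Let $\alpha$ be an
exchange at $u$ on the two half-edges of $C$ and a third half-edge $g$. In the
same way, let $\beta$ be an exchange at $v$ with third half-edge $h$. Consider
the tori
\[
\tau=\alpha\beta\,e^{n-4},\qquad \tau'=\alpha\beta\,(e')^{n-4}.
\]
Since $C-\{u\}$ and $C-\{v\}$ are connected, $e$ and $e'$ lie in the same
component of $\Gamma-\{u\}$, and also in the same component of
$\Gamma-\{v\}$. By Lemma~\ref{lem:slide}, $\tau$ and $\tau'$ have the same
coordinate classes.

On the other hand, $e$ is an entire component of $\Gamma-\{u,v\}$. So
Lemma~\ref{lem:cocycle}, applied to $\mathcal C(g,h;e,0)$, gives a $2$-cocycle
$\omega$ that counts the squares containing $g$ and $h$ and having no factor
$e$. Since $n\ge5$, every square of $\tau$ has a factor $e$, and
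$\omega(\tau)=0$. By \eqref{eq:star}, the part of $\tau'$ that contains $g$
and $h$ is
\[
gh\,(e+e')(e+e'')\,(e')^{n-4}.
\]
Exactly one of its four terms has no factor $e$, so $\omega(\tau')=1$. Thus
$[\tau]\ne[\tau']$. By Proposition~\ref{pro:model} and Lemma~\ref{lem:pair},
$B_n\Gamma$ is not a right-angled Artin group.
\end{proof}

Theorems~\ref{thm:T} and~\ref{thm:S} together prove Theorem~B.

\section{Remarks on smaller braid indices}\label{s:five}

The hypothesis $n\ge5$ was used only in Theorem~\ref{thm:S}. Four particles
perform the two exchanges, and a fifth is needed to tell $\tau$ from $\tau'$.
The bound is sharp, since $B_4S_0$ is a right-angled Artin group
\cite[Example~2.3]{KKP}. The classification for $n=4$, which has four excluded
graphs, is due to Ko, La and Park \cite{KLP}. Our tori need four particles, so
they give no obstruction for $n\le3$.

\end{document}
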